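\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cn}{C^{(n)}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pf}{\Vdash^{*}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title[A short proof of the identity crisis]{A short proof of the identity crisis for $C^{(n)}$-supercompact cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayut, Magidor and Poveda proved that a Magidor product of Prikry forcings can turn a $C^{(n)}$-supercompact cardinal into the first strongly compact cardinal. We give a short proof of this theorem. The generic filter needed to lift an embedding is read off a single Boolean ultrapower, so the argument needs no transfinite iteration of ultrapowers, no partition theorem and no criterion for genericity. We also show that the fast function assumed in their theorem always exists.
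\end{abstract}

\maketitle

\section{Introduction}

Large cardinal axioms measure how strongly the universe of sets reflects to its initial segments. One might expect a stronger form of reflection to appear for the first time at a larger cardinal. Magidor \cite{Mag} discovered that this need not happen: the first strongly compact cardinal can be the first measurable, and it can also be the first supercompact. He called this an \emph{identity crisis}.

To study the region between supercompactness and Vop\v{e}nka's Principle, Bagaria \cite{Bag} required the image of the critical point of an embedding to lie in the class $\Cn$ of ordinals $\mu$ with $V_\mu\prec_{\Sigma_n}V$.

\begin{defi}
An elementary embedding $j\colon V\to M$ with critical point $\kappa$ is \emph{$\lambda$-$\Cn$-supercompact} if $M^\lambda\subseteq M$ and $\lambda<j(\kappa)\in\Cn$. The cardinal $\kappa$ is \emph{$\Cn$-supercompact} if such an embedding exists for every $\lambda>\kappa$. A function $\ell\colon\kappa\to\kappa$ is \emph{$\mathfrak S^{(n)}$-fast} if for every $\lambda>\kappa$ the embedding can be chosen with $j(\ell)(\kappa)>\lambda$.
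\end{defi}

A cardinal $\gamma$ is \emph{$\omega_1$-strongly compact} if every $\gamma$-complete filter extends to a countably complete ultrafilter. We write $\mathfrak M$, $\mathfrak K_{\omega_1}$, $\mathfrak K$, $\mathfrak S$, $\mathfrak S^{(n)}$ and $\mathfrak E$ for the classes of measurable, $\omega_1$-strongly compact, strongly compact, supercompact, $\Cn$-supercompact and extendible cardinals.

Bagaria and Tsaprounis asked how the first $\Cn$-supercompact compares with the first supercompact, and whether it grows with $n$. Hayut, Magidor and Poveda \cite{HMP} answered with the following identity crisis, which is the subject of this paper.

\begin{theo}[Main Theorem]\label{main}
Let $n\geq1$ and let $\kappa$ be $\Cn$-supercompact. Then $\kappa$ carries an $\mathfrak S^{(n)}$-fast function. If $\ell$ is any such function and $\M$ is the associated Magidor product of Prikry forcings, then in $V^{\M}$ the cardinal $\kappa$ is $\Cn$-supercompact and is the first $\omega_1$-strongly compact cardinal. Thus $V^{\M}$ satisfies
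\[
\min\mathfrak M<\min\mathfrak K_{\omega_1}=\min\mathfrak K=\min\mathfrak S=\min\mathfrak S^{(n)}<\min\mathfrak E .
\]
\end{theo}

The last inequality means that no cardinal $\leq\kappa$ is extendible. In \cite[Main Theorem 2]{HMP} the existence of $\ell$ is a hypothesis.

The difficulty is to find a generic filter for the tail of $j(\M)$ without moving $j(\kappa)$ and without losing the closure of the target model. In \cite{HMP} the filter comes from an iterated ultrapower of length $j(\kappa)$. Its genericity rests on a diagonal intersection lemma, a Rowbottom theorem for stems and a strong form of the Prikry property. Closure is then proved by recovering the generators of the iteration from the filter. Benhamou and Goldberg \cite[\S3]{BG} also obtain genericity and closure for this product by analysing the iteration, using the genericity theorem of Fuchs \cite{Fuc}.

We dispense with the iteration. The statements forced by conditions with empty stem form a complete theory, and the names, taken modulo this theory, form a transitive model. This model is a generic extension because it is forced to be one. It is closed under short sequences because a sequence of names gives a name for a sequence. One short lemma proves both that the theory is complete and that $j(\kappa)$ does not move.

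The model is a Boolean ultrapower, a classical construction going back to Vop\v{e}nka. Its generic filter and its closure properties are treated in general by Hamkins and Seabold \cite{HS}. Bukovsk\'y \cite{Buk} recognised the $\omega$-th iterate of a normal measure as a Boolean ultrapower by Prikry forcing, and Fuchs and Hamkins \cite{FH} extended this to longer iterations, including those for discrete products. The Prikry property of the product, and the use of direct extensions to define ultrafilters, are due to Magidor \cite{Mag}. Our contribution is to run the preservation argument with the Boolean ultrapower alone, computing the image of $j(\kappa)$ directly from names. All that we need from these works is proved below.

The other main theorem of \cite{HMP} gives the opposite configuration.

\begin{theo}\label{second}
If $\kappa$ is supercompact, then there is a generic extension $V[G]$ in which $\kappa$ is supercompact and there is no elementary embedding $j\colon V[G]\to M$ such that $\crit(j)=\kappa$, $M^\omega\subseteq M$ and $j(\kappa)$ is a limit cardinal. In particular, $\kappa$ is not $C^{(1)}$-supercompact in $V[G]$.
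\end{theo}

The original proof of this theorem is already short, and we claim no new idea for it. We include a variant that needs neither the GCH nor an analysis of which cardinals are preserved.

Section \ref{sec:main} proves Theorem \ref{main}, Section \ref{sec:second} proves Theorem \ref{second}, and Section \ref{sec:end} contains some remarks. Embeddings are classes definable from parameters. We write $p\leq q$ when $p$ is stronger than $q$, and we omit checks on names for ground model objects. For background see \cite{Kan} and \cite{Cum}.

\section{The first $C^{(n)}$-supercompact can be the first strongly compact}\label{sec:main}

We begin with fast functions. By Laver's theorem \cite{Lav}, a supercompact cardinal $\kappa$ carries a function $\ell\colon\kappa\to\kappa$ such that for every $\lambda\geq\kappa$ there is a normal fine measure $\mathcal U$ on $\mathcal P_\kappa(\lambda)$ with $j_{\mathcal U}(\ell)(\kappa)>\lambda$. We call such an $\ell$ a \emph{Laver function}. The next proof combines two embeddings, one of which only supplies the target. This idea also occurs in Poveda's work on $\Cn$-supercompactness; see \cite[\S2.1]{Pov}.

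\begin{lemma}\label{fast}
If $\kappa$ is $\Cn$-supercompact, then every Laver function $\ell$ on $\kappa$ is $\mathfrak S^{(n)}$-fast.
\end{lemma}

\begin{proof}
Given $\lambda$, take $\mathcal U$ as above and a $\theta$-$\Cn$-supercompact embedding $k\colon V\to M$ with critical point $\kappa$, where $\theta=2^{\lambda^{<\kappa}}$. Then $\mathcal U\in M$. Let $h\colon M\to M'$ be the ultrapower of $M$ by $\mathcal U$. The model $M'$ is closed under $\lambda$-sequences in $M$, hence in $V$. As $k(\kappa)>\theta$ is inaccessible in $M$, it is fixed by $h$. So $h\circ k$ is $\lambda$-$\Cn$-supercompact. Finally, $k(\ell)\restriction\kappa=\ell$ and $M$ contains all functions from $\mathcal P_\kappa(\lambda)$ to $\kappa$, so
$h(k(\ell))(\kappa)=h(\ell)(\kappa)=j_{\mathcal U}(\ell)(\kappa)>\lambda$.
\end{proof}

\subsection{The Magidor product}

Let $A$ be a nonempty set of measurable cardinals which is \emph{discrete}, meaning that $\sup(A\cap\delta)<\delta$ for all $\delta\in A$. Fix normal measures $U_\delta$ on $\delta$ and pairwise disjoint nonempty intervals $I_\delta=[\rho_\delta,\delta)$, for $\delta\in A$. Put $I=\bigcup_{\delta\in A}I_\delta$.

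\begin{defi}
A \emph{stem} is a finite subset of $I$. A set $X\subseteq I$ is \emph{large} if $X\cap I_\delta\in U_\delta$ for all $\delta\in A$. The forcing $\M_A$ consists of the pairs $(s,X)$ with $s$ a stem and $X$ large, ordered by
\[
(t,Y)\leq(s,X)\iff s\subseteq t\subseteq s\cup X\text{ and }Y\subseteq X.
\]
A condition is \emph{pure} if its stem is empty. We write $s\pf\varphi$ if $(s,X)\Vdash\varphi$ for some large $X$.
\end{defi}

An intersection of fewer than $\min A$ large sets is large. In particular, conditions with the same stem are compatible. If $X\cap s=\emptyset$, then deleting $s$ from the stems is an isomorphism between the cones below $(s,X)$ and $(\emptyset,X)$. A partition $A=A_0\cup A_1$ gives a factorization $\M_A\cong\M_{A_0}\times\M_{A_1}$.

This is the forcing of \cite{HMP} in more compact notation. There a condition is a sequence of Prikry conditions, one for each $U_\delta$, with only finitely many nonempty stems. The map $(s,X)\mapsto\langle(s\cap I_\delta,X\cap I_\delta):\delta\in A\rangle$ identifies a dense subset of $\M_A$ with the cone below $\langle(\emptyset,I_\delta):\delta\in A\rangle$. Any condition of the product can be moved into that cone by shrinking its measure one sets and deleting its stems. So the two posets have the same generic extensions.

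Suppose that $\kappa$ is supercompact and $\ell\colon\kappa\to\kappa$. For $\alpha<\kappa$ let $\kappa_\alpha$ be the least measurable cardinal with $\kappa_\alpha\geq\ell(\alpha)$ and $\kappa_\alpha>\sup_{\beta<\alpha}\kappa_\beta$. Then $A_\ell=\{\kappa_\alpha:\alpha<\kappa\}$ is a discrete unbounded subset of $\kappa$, and $\M_{A_\ell}$ is the product \emph{associated with} $\ell$. If $\ell$ already enumerates a discrete set of measurables, as in \cite{HMP}, then $A_\ell$ is its range. For every embedding $j$ with critical point $\kappa$ we have
\begin{equation}\label{gap}
\min(j(A_\ell)\setminus\kappa)\geq j(\ell)(\kappa).
\end{equation}

\subsection{The Prikry property}

The next two lemmas contain all the combinatorics of the preservation argument.

\begin{lemma}\label{step}
Let $s$ be a stem and $\delta\in A$. If $s\cup\{\xi\}\pf\varphi$ for $U_\delta$-almost all $\xi$, then $s\pf\varphi$.
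\end{lemma}

\begin{proof}
Choose $Z\subseteq I_\delta$ in $U_\delta$ and large sets $X_\xi$ with $(s\cup\{\xi\},X_\xi)\Vdash\varphi$ for $\xi\in Z$. Since $2^{|\rho_\delta|}<\delta$, we may assume that $X_\xi\cap\rho_\delta$ does not depend on $\xi$. The set
\[
X=\{\eta\in Z:\eta\in X_\xi\text{ for all }\xi\in Z\cap\eta\}\cup\Bigl(\bigcap_{\xi\in Z}X_\xi\setminus I_\delta\Bigr)
\]
is large, by this assumption below $\delta$, by normality at $\delta$, and by completeness above $\delta$.

Every extension of $(s,X)$ has an extension $(t,Y)$ such that $t\setminus s$ meets $I_\delta$. Let $\xi$ be the least element of $(t\setminus s)\cap I_\delta$. Then $\xi\in Z$, and the other elements of $t\setminus s$ lie in $X_\xi$. So $(t,Y\cap X_\xi)$ extends both $(t,Y)$ and $(s\cup\{\xi\},X_\xi)$. Hence $(s,X)\Vdash\varphi$.
\end{proof}

\begin{lemma}\label{prikry}
Let $\tau$ be a name such that every condition forces $\tau$ to be an ordinal below $\beta$.
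\begin{enumerate}
\item Every large set contains a stem $s\subseteq\bigcup\{I_\delta:\delta\in A,\ \delta\leq\beta\}$ such that $s\pf\tau=\gamma$ for some $\gamma<\beta$. In particular $s\subseteq\beta$, and $s=\emptyset$ if $\beta<\min A$.
\item If $\beta$ is regular and $A\subseteq\beta$, then $\emptyset\pf\tau<\gamma$ for some $\gamma<\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $D=\{\delta\in A:\delta>\beta\}$ and call a stem $s$ \emph{good} if $s\pf\tau=\gamma$ for some $\gamma<\beta$. For (2), let $D=A$ and call $s$ \emph{good} if $s\pf\tau<\gamma$ for some $\gamma<\beta$. Other stems are \emph{bad}.

Suppose that $\delta\in D$ and $s\cup\{\xi\}$ is good for $U_\delta$-almost all $\xi$. Then a single $\gamma$ works for almost all $\xi$: in (1) by $\delta$-completeness, and in (2) by taking a supremum. So $s$ is good by Lemma \ref{step}. Thus, if $s$ is bad, so is $s\cup\{\xi\}$ for almost all $\xi$. By normality,
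\[
Z_\delta=\{\xi\in I_\delta: s\cup\{\xi\}\text{ is bad for every bad stem }s\subseteq\xi\}\in U_\delta .
\]

Given a large set $X$, shrink it so that $X\cap I_\delta\subseteq Z_\delta$ for all $\delta\in D$. Some extension of $(\emptyset,X)$ decides $\tau$, so $X$ contains a good stem. Let $t$ be one of least size. If $\max t\in I_\delta$ with $\delta\in D$, then $t\setminus\{\max t\}$ is good, a contradiction. So $t$ misses $I_\delta$ for all $\delta\in D$, which proves both claims.
\end{proof}

\begin{cor}\label{decide}
For every statement $\varphi$, either $\emptyset\pf\varphi$ or $\emptyset\pf\neg\varphi$. If $\nu<\min A$, then $\M_A$ adds no new functions from $\nu$ to $\nu$.
\end{cor}

\begin{proof}
For the first claim apply Lemma \ref{prikry}(1), with $\beta=2$, to a name for the truth value of $\varphi$. For the second, the isomorphism of cones lets us work below a pure condition. Each value of the function is decided by a pure condition, and we intersect the $\nu$ corresponding large sets.
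\end{proof}

\subsection{The ultrapower by the pure conditions}

\begin{prop}\label{ultra}
Let $\mu$ be inaccessible, let $B\subseteq\mu$ be a nonempty discrete set of measurables, and let $\Q=\M_B$. There are an inner model $\bar V$, an elementary embedding $i\colon V\to\bar V$ and a $\bar V$-generic filter $H\subseteq i(\Q)$ in $V$ such that:
\begin{enumerate}
\item[(a)] $i(q)\in H$ for every pure $q\in\Q$;
\item[(b)] if $\beta<\min B$, then $i(\beta)=\beta$ and $\bar V[H]$ is closed under $\beta$-sequences;
\item[(c)] $i(\mu)=\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the forcing language with a predicate $\check V$ for the ground model. Identify $\Q$-names $\sigma$ and $\tau$ when $\emptyset\pf\sigma=\tau$, and write $[\tau]$ for the class of $\tau$, using Scott's trick. Declare $[\sigma]$ to be a member of $[\tau]$ when $\emptyset\pf\sigma\in\tau$, and put $\bar V=\{[\tau]:\emptyset\pf\tau\in\check V\}$. The resulting structure $N$ satisfies \L o\'s's theorem:
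\begin{equation}\label{los}
N\models\varphi([\tau_1],\dots,[\tau_m])\iff\emptyset\pf\varphi(\tau_1,\dots,\tau_m).
\end{equation}
This follows by induction on $\varphi$. For conjunctions intersect two large sets, for negations use Corollary \ref{decide}, and for existential quantifiers use the maximum principle. In particular $N\models\mathrm{ZFC}$.

The membership relation of $N$ is set-like, since each member of $[\tau]$ is represented by a mixture of names from $\mathrm{dom}(\tau)$ along an antichain. It is well-founded, since otherwise we could intersect countably many large sets and force an infinite descending $\in$-chain. We therefore identify $N$ with its transitive collapse.

Put $i(x)=[\check x]$ and $H=[\dot G]$, where $\dot G$ is the canonical name for the generic filter. By \eqref{los}, the class $\bar V$ is transitive and $i\colon V\to\bar V$ is elementary. It is forced that $\dot G$ is $\check V$-generic for $\Q$ and that the universe is $\check V[\dot G]$. So, by \eqref{los} again, $H$ is $\bar V$-generic for $i(\Q)$ and $N=\bar V[H]$. Note that every ordinal below $i(\beta)$ has the form $[\tau]$, where all conditions force $\tau<\beta$: replace $\tau$ by $0$ wherever this fails.

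(a) Each $q$ forces $q\in\dot G$.

(b) By Lemma \ref{prikry}(1), every ordinal below $i(\beta)$ is $i(\gamma)$ for some $\gamma<\beta$. So $i(\beta)=\beta$ by induction. Given names $\langle\tau_\alpha:\alpha<\beta\rangle$, let $\tau$ name the sequence of their values. Then $[\tau]\in N$ is a function with domain $i(\beta)=\beta$, and $[\tau](\alpha)=[\tau](i(\alpha))=[\tau_\alpha]$.

(c) By Lemma \ref{prikry}(2), $i(\mu)=\sup_{\beta<\mu}i(\beta)$. So it suffices to show that $i(\beta)<\mu$ for all $\beta<\mu$. For a name $\tau$ for an ordinal below $\beta$, let
\[
T_\tau=\{(s,\gamma): s\subseteq\beta\text{ is a stem, }\gamma<\beta\text{ and }s\pf\tau=\gamma\}.
\]
Suppose that $\sigma$ is another such name and $[\sigma]\neq[\tau]$, say $(\emptyset,X)\Vdash\sigma\neq\tau$. Lemma \ref{prikry}(1) gives $(s,\gamma)\in T_\tau$ with $s\subseteq X$. Since $(s,X)\Vdash\sigma\neq\tau$, we have $(s,\gamma)\notin T_\sigma$. Thus $T_\tau$ determines $[\tau]$, and $|i(\beta)|\leq|\mathcal P([\beta]^{<\omega}\times\beta)|<\mu$.
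\end{proof}

\subsection{Preserving $C^{(n)}$-supercompactness}

From now on $A$ is a discrete unbounded set of measurables below $\kappa$, $\M=\M_A$, and $G\subseteq\M$ is $V$-generic.

\begin{prop}\label{lift}
Let $n\geq1$ and $\lambda\geq2^\kappa$. Suppose that $j\colon V\to M$ is a $\lambda$-$\Cn$-supercompact embedding with critical point $\kappa$ and $\min(j(A)\setminus\kappa)>\lambda$. Then in $V[G]$ there is a $\lambda$-$\Cn$-supercompact embedding with critical point $\kappa$.
\end{prop}

\begin{proof}
Put $\mu=j(\kappa)$ and $B=j(A)\setminus\kappa$. In $M$, splitting conditions at $\kappa$ identifies $j(\M)$ with $\M\times\Q$, where $\Q=(\M_B)^M$. Stems are finite subsets of $\kappa$, so for $p\in\M$ we have $j(p)=(p,q_p)$ with $q_p$ pure.

Apply Proposition \ref{ultra} inside $M$, where $\mu$ is inaccessible. We get $i\colon M\to\bar M$ and $H$, with $N=\bar M[H]\subseteq M$. As $i$ fixes all ordinals below $\min B$, it fixes $\M$ and its conditions. Hence
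\[
i(j(\M))=\M\times i(\Q),\qquad i(j(p))=(p,i(q_p))\in G\times H\quad\text{for }p\in G.
\]
The filter $G$ is generic over $N\subseteq V$, so $G\times H$ is $\bar M$-generic by the product lemma. Therefore $i\circ j$ lifts in $V[G]$ to
\[
j^*\colon V[G]\to N[G],\qquad j^*(\tau_G)=i(j(\tau))_{G\times H}.
\]
Its critical point is $\kappa$, and $j^*(\kappa)=i(\mu)=\mu$.

The model $N$ is closed under $\lambda$-sequences in $M$, hence in $V$. If $\dot f$ names a $\lambda$-sequence of ordinals, then $\{(p,\alpha,\gamma):p\Vdash\dot f(\alpha)=\gamma\}$ is a subset of $N$ of size at most $\lambda$, because $|\M|\leq\lambda$. This set lies in $N$, so $\dot f_G\in N[G]$. Since $N[G]$ satisfies choice, it is closed under $\lambda$-sequences in $V[G]$.

Finally, $\mu\in\Cn$ in $V[G]$, by the usual argument for small forcing. Indeed, $\M\in V_\mu$, and each $x\in V[G]_\mu$ has a name $\dot x\in V_\mu$. Suppose that $p\in G$ forces $\exists y\,\psi(\dot x,y)$, where $\psi$ is $\Pi_{n-1}$. The assertion that $p\Vdash\psi(\dot x,\dot y)$ for some name $\dot y$ is $\Sigma_n$, so it has a witness in $V_\mu$. The Tarski--Vaught test gives $V[G]_\mu\prec_{\Sigma_n}V[G]$.
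\end{proof}

\subsection{No compactness survives below $\kappa$}

The next proof is the standard argument with a non-reflecting stationary set. For stationary reflection above $\omega_1$-strongly compact cardinals see \cite{BM}.

\begin{prop}\label{kill}
In $V[G]$ there is no $\omega_1$-strongly compact cardinal below $\kappa$.
\end{prop}

\begin{proof}
Let $\gamma<\kappa$ and take $\delta\in A$ above $\gamma$. In $V$, put $\nu=\delta^+$ and $S=\{\alpha<\nu:\cf(\alpha)=\delta\}$. Every limit ordinal $\rho<\nu$ contains a club disjoint from $S$: take one of order type at most $\delta$ whose non-limit points are successor ordinals.

Force first with $\M_{A\setminus(\delta+1)}$ and then with $\M_{A\cap(\delta+1)}$. The first factor adds no functions from $\nu$ to $\nu$, by Corollary \ref{decide}. The second has only $\delta$ stems, so it is $\nu$-cc in the intermediate model. Hence in $V[G]$ the cardinal $\nu$ is regular and $S$ is stationary. By density, the union of the stems in $G$ meets $I_\delta$ in a cofinal set of order type $\omega$. So all members of $S$ have cofinality $\omega$ in $V[G]$.

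Work in $V[G]$ and suppose that $\gamma$ is $\omega_1$-strongly compact. Extend the co-bounded filter on $\nu$ to a countably complete ultrafilter, and let $k$ be its ultrapower embedding. Then $\rho=\sup k''\nu\leq[\mathrm{id}]<k(\nu)$, so by elementarity there is a club $C\subseteq\rho$ disjoint from $k(S)$. For club many $\alpha<\nu$, the ordinal $\sup k''\alpha$ is a limit point of $C$. Choose such an $\alpha$ in $S$. As $\cf(\alpha)=\omega$, we get $k(\alpha)=\sup k''\alpha\in C\cap k(S)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An $\mathfrak S^{(n)}$-fast function exists by Lemma \ref{fast}. Let $\ell$ be any such function and let $A=A_\ell$. By \eqref{gap}, Proposition \ref{lift} applies for every $\lambda\geq2^\kappa$, so $\kappa$ is $\Cn$-supercompact in $V[G]$. Since $\mathfrak S^{(n)}\subseteq\mathfrak S\subseteq\mathfrak K\subseteq\mathfrak K_{\omega_1}$, Proposition \ref{kill} shows that $\kappa$ is the least member of all four classes. The strict inequalities hold because a supercompact cardinal is a limit of measurables and an extendible cardinal is a limit of supercompacts \cite[\S\S22--23]{Kan}.
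\end{proof}

A Laver function does not depend on $n$, so one forcing serves for all $n$. This gives the ``ultimate'' identity crisis of \cite{HMP}, which is derived there from $\Cn$-extendibility for all $n$. The statement is a schema.

\begin{cor}
Suppose that $\kappa$ is $\Cn$-supercompact for every $n$, and let $\M$ be associated with a Laver function on $\kappa$. In $V^{\M}$, the cardinal $\kappa$ is $\Cn$-supercompact for every $n$ and is the first $\omega_1$-strongly compact cardinal. \qed
\end{cor}

\section{A supercompact cardinal need not be $C^{(1)}$-supercompact}\label{sec:second}

Following \cite[\S2]{HMP}, we add square sequences at the closure points of a Laver function. The only change is that each stage also forces the instance of the GCH that will be needed. Poveda \cite{Pov} obtains such a model by Radin forcing instead. We use three standard facts; see \cite{Cum} for the first two and \cite{Sol} for the third.
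\begin{enumerate}
\item[(i)] Let $\theta$ be an uncountable cardinal, and let $\mathbb S_\theta$ be the usual poset adding a $\square_\theta$-sequence by initial segments, followed by $\Add(\theta^+,1)$. Then $\mathbb S_\theta$ is $(\theta+1)$-strategically closed and forces $\square_\theta$ and $2^\theta=\theta^+$.
\item[(ii)] Let an Easton support iteration factor as $\PP_\alpha*\dot{\mathbb R}$, and let $\nu\geq|\PP_\alpha|$ be an infinite cardinal. Suppose that each nontrivial iterand of $\dot{\mathbb R}$ occurs at a stage above $\nu$ and is forced to be $(\nu+1)$-strategically closed. Then so is $\dot{\mathbb R}$, and hence it adds no $\nu$-sequences of ordinals.
\item[(iii)] If $\kappa$ is supercompact, then $\square_\theta$ fails for every cardinal $\theta\geq\kappa$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{second}]
Let $\ell$ be a Laver function, and let $C$ be the club of uncountable strong limit cardinals below $\kappa$ that are closed under $\ell$. Let $\PP$ be the Easton support iteration of length $\kappa$ which forces with $\mathbb S_\theta$ at each $\theta\in C$ of cofinality $\omega$ that is still a cardinal, and is trivial elsewhere. Let $G\subseteq\PP$ be generic. By (ii), $\PP$ adds no $\omega$-sequences of ordinals, and the stages after $\theta$ add no subsets of the current $\theta^+$. So in $V[G]$:
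\begin{equation}\label{squares}
\text{every cardinal $\theta\in C$ of cofinality $\omega$ satisfies $\square_\theta$ and $2^\theta=\theta^+$.}
\end{equation}

We check that $\kappa$ remains supercompact. Given $\lambda\geq\kappa$, let $\nu=2^{2^\lambda}$ and take a $\nu$-supercompact embedding $j\colon V\to M$ with $j(\ell)(\kappa)>\nu$. Then $j(\PP)=\PP*\dot{\mathbb R}$, and $\dot{\mathbb R}$ is trivial at all stages $\leq\nu$. Since $|\PP|=\kappa$, the model $M[G]$ is closed under $\nu$-sequences in $V[G]$. So by (ii), $\mathbb R$ is $(\nu+1)$-strategically closed in $V[G]$. Force with $\mathbb R$ over $V[G]$ and lift $j$ to $V[G]$. The normal fine measure on $\mathcal P_\kappa(\lambda)^{V[G]}$ derived from the lift is a subset of a set of size at most $\nu$ in $V[G]$. Hence it belongs to $V[G]$.

Now work in $V[G]$, and suppose that $j\colon V[G]\to M$ has critical point $\kappa$, that $M^\omega\subseteq M$ and that $j(\kappa)$ is a limit cardinal. Then $\cf(j(\kappa))>\omega$, so the club $j(C)$ contains a cardinal $\theta>\kappa$ of cofinality $\omega$. By \eqref{squares} and elementarity, $M$ satisfies $\square_\theta$ and $2^\theta=\theta^+$. As $M$ contains all $\omega$-sequences from $\theta$, K\"onig's theorem gives $|(\theta^+)^M|\geq\theta^{\aleph_0}>\theta$. So $(\theta^+)^M=\theta^+$, and $\square_\theta$ holds in $V[G]$. This contradicts (iii).
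\end{proof}

\section{Concluding remarks}\label{sec:end}

The construction in Proposition \ref{ultra} uses little about Prikry forcing. Clauses (a) and (b) need only a family of pure conditions which contains lower bounds for its small subsets and decides all names for small ordinals. The shape of the stems matters only for clause (c), which keeps the target in $\Cn$. The method does not apply directly to Cohen forcing, where no directed family of conditions in the ground model decides every statement. It therefore does not answer the question in \cite[\S5]{HMP} of whether one can add many Cohen subsets to a $\Cn$-supercompact cardinal and keep it $\Cn$-supercompact.

\end{document}
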